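\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\Se}{\mathcal S_\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\uN}{\underline N}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Sharp regularity in the non-relativistic limit]{Sharp regularity for the uniform-in-time non-relativistic limit of the cubic Klein--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

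\begin{abstract}
We consider the defocusing cubic Klein--Gordon equation as the light speed $c$ tends to infinity. Lei and Wu proved that, for data in $H^2(\R^2)$, the WKB approximation with a Schr\"odinger-wave profile has $L^2$ error $O(c^{-2})$ for all time. They left open the three-dimensional case and the question whether $H^2$ is needed. We prove the same bound for large data in (1) $H^{2/3}(\R^2)$ and (2) $H^1(\R^3)$. We also show that both exponents are sharp, and that the rate $c^{-2}$ is attained by every nonzero datum. The proof uses a quadrilinear estimate for free waves, a trace estimate for products of two waves, and a paradifferential splitting of the leftward wave.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Cauchy problem for the defocusing cubic Klein--Gordon equation
\begin{equation}\label{KG}
\ep^2\partial_{tt}u^\ep-\Delta u^\ep+\ep^{-2}u^\ep=-(u^\ep)^3,\qquad
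u^\ep(0)=u_0,\quad \partial_tu^\ep(0)=\ep^{-2}u_1 .
\end{equation}
Here $u^\ep:\R\times\R^d\to\R$, $d=2,3$, and $\ep\in(0,1]$ is the reciprocal of the light speed. The equation models a self-interacting neutral field of spin zero. In the non-relativistic limit $\ep\to0$ its solutions oscillate in time at frequency $\ep^{-2}$, and one wants to describe them by a modulated profile. This paper determines how much Sobolev regularity is needed for the Schr\"odinger-wave profile to do so with error $O(\ep^2)$ for all time.

\subsection{Set-up and the WKB expansion}
Write
\begin{equation}\label{WKB}
u^\ep=e^{it/\ep^2}v^\ep+e^{-it/\ep^2}\overline{v^\ep}+r^\ep .
\end{equation}
The first harmonics cancel in \eqref{KG} if $v^\ep$ solves the \emph{Schr\"odinger-wave equation}
\begin{equation}\label{SW}
\left\{\begin{aligned}
&\ep^2\partial_{tt}v^\ep+2i\partial_tv^\ep-\Delta v^\ep=-3|v^\ep|^2v^\ep,\\
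&v^\ep(0)=v_0:=\tfrac12(u_0-iu_1),\qquad \partial_tv^\ep(0)=v_1 .
\end{aligned}\right.
\end{equation}
The function $v_1$ may be chosen freely. Throughout, $r^\ep$ is the remainder defined by \eqref{KG}--\eqref{SW}. Dropping $\ep^2\partial_{tt}$ gives the other usual profile equation,
\begin{equation}\label{NLS}
2i\partial_tv-\Delta v=-3|v|^2v .
\end{equation}

\subsection{Main results}
Most earlier work concerns the Schr\"odinger profile \eqref{NLS}. Convergence in the energy space on bounded time intervals was proved by Machihara, Nakanishi and Ozawa \cite{MNO} and by Masmoudi and Nakanishi \cite{MN}. Nakanishi \cite{Na} treated the scattering operators. For smooth data, errors of order $\ep^2$ with constants growing in time were obtained by Bao, Lu and Zhang \cite{BLZ} and by Lu and Huang \cite{LH}. Higher order expansions are due to Shen, Wang and Zheng \cite{SWZ}. Lei and Wu \cite{LW} showed that for this profile the rate $\ep^2$ requires $H^4$ data, and that the error does grow in time.

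The profile \eqref{SW} is more accurate. Computations of Bao and Zhao \cite{BZ} indicated an error $O(\ep^2)$, uniformly in time, for $H^2$ data. Lei and Wu \cite[Theorem 1.1]{LW} proved this for $d=2$, $u_0,u_1\in H^2$ and $v_1\in L^2$. In three dimensions they only indicated a version for small data with at least two derivatives. They also posed the sharpness of $H^2$ as an open problem. Recently Lu and Zheng \cite{LZ} proved an analogue for the Klein--Gordon--Schr\"odinger system in dimensions $d\ge4$, again at the cost of two or more derivatives. For \eqref{KG}, the theorem of Lei and Wu is the best uniform-in-time error estimate that we know of.

Our first theorem covers large data in three dimensions and lowers the regularity from $H^2$ to $H^{d/3}$.

\begin{thm}\label{thm:main}
Let $d=2,3$ and $M>0$. There are $\ep_0,C>0$, depending only on $M$, with the following property. If $0<\ep\le\ep_0$ and
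\begin{equation}\label{data}
\|u_0\|_{H^{d/3}(\R^d)}+\|u_1\|_{H^{d/3}(\R^d)}+\|v_1\|_{L^2(\R^d)}\le M,
\end{equation}
then the solutions of \eqref{KG} and \eqref{SW} are global, and
\begin{equation}\label{main}
\sup_{t\in\R}\big\|u^\ep(t)-e^{it/\ep^2}v^\ep(t)-e^{-it/\ep^2}\overline{v^\ep}(t)\big\|_{L^2}\le C\ep^2 .
\end{equation}
\end{thm}

\begin{remark}
For $d=3$ the hypothesis on $(u_0,u_1)$ is $H^1\times H^1$. For $d=2$ the energy may be infinite. For $H^1$ data in either dimension one may take $\ep_0=1$, with $C$ depending on the $H^1$ norms, because energy conservation bounds $\|r^\ep\|_{L^2}$ when $\ep$ stays away from $0$. Thus Theorem \ref{thm:main} contains \cite[Theorem 1.1]{LW}.
\end{remark}

\begin{remark}
The choice $v_1=\frac i2(-\Delta v_0+3|v_0|^2v_0)$, common in numerical work, lies in $L^2$ only if $v_0\in H^2$. For rougher data one can take $v_1=0$.
\end{remark}

In \cite{LW} the optimality of the rate $\ep^2$ is shown for a specially constructed class of data. Our second theorem gives a lower bound for all data. It shows that neither the rate nor the regularity in Theorem \ref{thm:main} can be improved.

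\begin{thm}\label{thm:opt}
Let $d=2,3$, $u_0,u_1\in H^{1/2}(\R^d)$ and $v_1\in L^2(\R^d)$. For small $\ep$ the solutions $u^\ep,v^\ep$ exist on $[0,2\pi\ep^2]$, uniquely in $C_tH^{1/2}_x\cap L^4_{tx}$, and
\begin{equation}\label{lower}
\liminf_{\ep\to0}\ \ep^{-2}\sup_{0\le t\le2\pi\ep^2}\|r^\ep(t)\|_{L^2}\ \ge\ \frac18\|v_0\|_{L^6}^3\in[0,\infty].
\end{equation}
In particular, the error is not $o(\ep^2)$ for any $(u_0,u_1)\ne0$. Moreover, \eqref{main} fails for some fixed datum that belongs to $H^s\times H^s$ for every $s<d/3$.
\end{thm}

We do not determine the exact rate for data below $H^{d/3}$.

\subsection{Key ingredients of the proofs}
We use the rescaling of \cite{LW}. Put $\Se f(t,x)=\ep f(\ep^2t,\ep x)$, $\La=\jp\nabla$, $L=\partial_{tt}+\La^2$, and
\[
U=\Se u^\ep,\qquad w=e^{it}\Se v^\ep,\qquad R=\Se r^\ep=U-w-\bar w .
\]
With $w_0=\Se v_0$ and $w_1=\ep^2\Se v_1$, we have
\begin{align}
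LU&=-U^3,& (U,U_t)(0)&=(2\re w_0,\,2\re(iw_0)),\label{eqU}\\
Lw&=-3|w|^2w,& (w,w_t)(0)&=(w_0,\,iw_0+w_1),\label{eqw}\\
LR&=-w^3-\bar w^3-\big(U^3-(w+\bar w)^3\big),& (R,R_t)(0)&=(0,\,-2\re w_1).\label{eqR}
\end{align}
Set $\kappa=\ep^{1-d/6}$. Then $\|w_0\|_{\dot H^{d/3}}=O(\kappa)$, and \eqref{main} says that $\|R\|_{L^\infty_tL^2_x}=O(\kappa^3)$. Let $S(I)$ be the scale-invariant space $L^3_tL^6_x(I\times\R^2)$ or $L^4_tL^6_x(I\times\R^3)$. The main step is the following bound for the third harmonic.

\begin{prop}\label{prop:key}
Assume \eqref{data}. Let $w$ solve \eqref{eqw} on $I=[0,T]$, with $\|w\|_{S(I)}\le A$. Then
\[
\sup_{t\in I}\Big\|\int_0^te^{\pm is\La}\La^{-1}\big(w(s)^3\big)\,ds\Big\|_{L^2}\le C(A,M)\,\kappa^3 .
\]
\end{prop}

\smallskip
$\bullet$ \emph{Sharing the regularity among three factors.}
In \cite{LW} one integrates by parts against $e^{3it}$ at low frequencies and estimates high frequencies directly. Both steps put two derivatives on a single factor. We use the full phase of the interaction instead, and each of the three factors then contributes one power of $\kappa$.

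\smallskip
$\bullet$ \emph{A trace estimate for resonant interactions.}
A true resonance occurs when two high frequencies meet a low frequency $N$. In two dimensions a bilinear estimate of Bourgain's type \cite{Bo} gains $N^{1/2}$, whereas we need more than $N^{2/3}$. We gain $N^{3/4}$ by showing that the Fourier transform of a product of two waves cannot concentrate near a translated hyperboloid. This is a convolution estimate of nonlinear Loomis--Whitney type \cite{BCW,BHT}. We prove it directly, uniformly in the frequencies, by an inversion of Minkowski space.

\smallskip
$\bullet$ \emph{Splitting the leftward wave.}
Lei and Wu observed that the negative-frequency part $w_-$ of $w$, their leftward wave, is small at low frequencies. For rough data it is no longer $O(\kappa^3)$ in $L^2$. We write $w_-=y+z$. The part $y$ solves a linear paradifferential equation, which preserves the vanishing of its Fourier transform at the origin. The rest $z$ is $O(\kappa^3)$.

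\smallskip
$\bullet$ \emph{Global space-time bounds.}
It suffices to bound one of $U$ and $w$ in $S$. For $d=2$ we bound $U$ using \cite{KSV,Do}. For $d=3$ the energy of $w$ is of size $\ep^{-1}$, but its combination with the charge controls $v^\ep$ in $H^1$. Global bounds of this kind for the complex equation go back to Nakanishi \cite{Na}. We include a short proof of the form we need. It combines a finite-time comparison with \eqref{NLS}, in the spirit of \cite{MNO}, with the separation of the remote and recent past due to Morawetz and Strauss \cite{MS}.

\subsection{Organization of the paper}
Section \ref{sec:pre} contains notation, linear estimates and the two scattering theorems that we quote. Section \ref{sec:key} proves Proposition \ref{prop:key}. Section \ref{sec:limit} proves Theorem \ref{thm:main} and then Theorem \ref{thm:opt}.

\section{Preliminary}\label{sec:pre}

\subsection{Notations and function spaces}
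Constants never depend on $\ep$ or on time intervals. We write $\|\cdot\|_b$ for the norm of $L^b(\R^d)$ and $\uN=\min(N,1)$. We fix
\[
\sigma=\frac d3,\qquad q=\frac6d,\qquad p=2q' .
\]
Thus $S=L^p_tL^6_x$, $\dot H^\sigma\subset L^6$, $\frac2p+\frac1q=1$, $\frac4p=2-\sigma$ and $\kappa=\ep^{2/p}$.

The smooth radial projection $P_{\le N}$ has symbol equal to $1$ for $|\xi|\le N$ and to $0$ for $|\xi|\ge2N$. Put $P_{>N}=1-P_{\le N}$ and $P_N=P_{\le N}-P_{\le N/2}$. Sums over $N$ run over $2^{\mathbb Z}$. A function \emph{has frequency $N$} if its Fourier transform is supported in $N/2\le|\xi|\le2N$.

For a function $\psi(t,x)$ put $\psi_\pm=\frac12(\psi\mp i\La^{-1}\psi_t)$. Then $\psi=\psi_++\psi_-$ and $(\bar\psi)_\pm=\overline{\psi_\mp}$. The equation $L\psi=F$ becomes
\begin{equation}\label{Duh}
\psi_\pm(t)=e^{\pm it\La}\psi_\pm(0)+\cD_\pm F(t),\qquad
\cD_\pm F(t)=\mp\frac i2\int_0^te^{\pm i(t-s)\La}\La^{-1}F(s)\,ds .
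\end{equation}
Since $H^\sigma\subset L^6$ and $\sigma\le1$, the map $\psi\mapsto\La^{-1}(|\psi|^2\psi)$ is Lipschitz on bounded subsets of $H^\sigma$. Under \eqref{data}, therefore, \eqref{eqU} and \eqref{eqw} have unique solutions with $U_\pm,w_\pm\in C_tH^\sigma_x$. They continue as long as these norms stay bounded.

Define
\[
\|f\|_{\cH}=\|(\ep+|\nabla|)^\sigma f\|_2,\qquad
\|f\|_{\cK}=\|\min(1,|\nabla|)^{-2}f\|_{\cH}.
\]
The norm of $\cK$ dominates those of $\cH$ and $L^2$. For $X\in\{L^2,\cH,\cK\}$ and $I=[t_0,t_1]$, set
\[
\|\psi\|_{V_\pm(I;X)}=\|\psi(t_0)\|_X+\|(\partial_t\mp i\La)\psi\|_{L^1(I;X)},\qquad
\|\psi\|_{V(I)}=\sum_\pm\|\psi_\pm\|_{V_\pm(I;\cH)} .
\]
By Duhamel's formula, an element of $V_\pm(I;X)$ is an integral of truncated free waves $1_{\{t\ge s\}}e^{\pm it\La}f_s$. Minkowski's inequality then gives the usual \emph{transfer principle}: a linear or multilinear estimate for free waves, valid uniformly over time intervals, holds with the norms $V_\pm(I;X)$ in place of the $X$ norms of the data. Minkowski's inequality also gives
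\begin{equation}\label{Mink}
\sum_N\|P_N\psi\|_{V_\pm(I;X)}^2\lesssim\|\psi\|_{V_\pm(I;X)}^2 .
\end{equation}

\subsection{Useful lemmas}
The following linear estimates are standard; see \cite{St,KT,MNO2,KSV}.

\begin{lem}[Strichartz and dispersive estimates]\label{lem:str}
Let $d=2,3$, $2\le a\le\infty$, $2\le b<\infty$ and $\frac2a+\frac db=\frac d2$. Then
\[
\|e^{\pm it\La}f\|_{L^a_tL^b_x}\lesssim\|\La^{\frac{d+2}2(\frac12-\frac1b)}f\|_2,\qquad
\|e^{\pm it\La}f\|_{L^4_{tx}}\lesssim\|f\|_{H^{1/2}} .
\]
If $d=3$, then $\|e^{\pm it\La}\La^{-1}P_{\le1}f\|_6\lesssim|t|^{-1}\|f\|_{6/5}$.
\end{lem}

Since $\frac{d+2}6\le\sigma\le1$, we have
\begin{equation}\label{q6}
\|e^{\pm it\La}f\|_{L^q_tL^6_x}\lesssim\|f\|_{H^\sigma}\le\|f\|_{H^1}.
\end{equation}
By duality, $\cD_\pm$ maps $L^{q'}_tL^{6/5}_x$ to $L^\infty_tL^2_x$. So if $|F|\lesssim(|\phi|^2+|\psi|^2)|\phi-\psi|$ pointwise, then
\begin{equation}\label{diff}
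\|\cD_\pm F(t)\|_2^{q'}\lesssim\int_0^t\big(\|\phi\|_6^p+\|\psi\|_6^p\big)\|\phi-\psi\|_2^{q'}\,ds .
\end{equation}
Duality and the Christ--Kiselev lemma also give
\begin{equation}\label{inh}
\|\cD_\pm F\|_{L^4_{tx}\cap L^\infty_tH^{1/2}_x}\lesssim\|F\|_{L^{4/3}_{tx}},\qquad
\|\cD_\pm F\|_{S}\lesssim\|\La^{1/6}F\|_{L^{4/3}_{tx}}\ \text{ if }d=2 .
\end{equation}

\begin{lem}[Bilinear estimate]\label{lem:bil}
Let $f_1,f_2$ have frequencies $N_1,N_2$, with $N_1\le2^{-8}\uN_2$. For any choice of the two signs,
\[
\|e^{\pm it\La}f_1\cdot e^{\pm it\La}f_2\|_{L^2_{tx}}\lesssim N_1^{\frac{d-1}2}\uN_2^{-\frac12}\|f_1\|_2\|f_2\|_2 .
\]
\end{lem}

\begin{proof}
The output frequency $\xi$ satisfies $|\xi|\ge N_2/4$. On the ball $|\eta|\le2N_1$, the derivative of $\eta\mapsto\jp{\xi-\eta}$ in the direction $\xi/|\xi|$ has modulus at least $\uN_2/8$. That of $\jp\eta$ has modulus at most $2N_1$. Hence
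\[
\int_{|\eta|\le2N_1}\delta\big(\tau\mp\jp\eta\mp\jp{\xi-\eta}\big)\,d\eta\lesssim N_1^{d-1}\uN_2^{-1}.
\]
Plancherel's theorem and the Cauchy--Schwarz inequality finish the proof.
\end{proof}

\begin{lem}\label{lem:S}
Let $B=\|\psi\|_{V_\pm(I;\cH)}$ and $0<N\le1$. Then
\begin{equation}\label{S1}
\|\psi\|_{S(I)}\lesssim\kappa^{-1}B,\qquad \|P_{>N}\psi\|_{S(I)}\lesssim N^{-2/p}B .
\end{equation}
With $\vartheta=\frac19$ for $d=2$ and $\vartheta=\frac12$ for $d=3$, we also have
\begin{equation}\label{S2}
\|\psi\|_{S(I)}\lesssim\|\psi\|_{L^\infty_tL^2_x}^{\vartheta}(\ep^{-\sigma}B)^{1-\vartheta}+B .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{q6} and transfer, the $L^q_tL^6_x$ norms of $\psi$ and $P_{>N}\psi$ are $O(\ep^{-\sigma}B)$ and $O(N^{-\sigma}B)$. Their $L^\infty_tL^6_x$ norms are $O(B)$. Since $\sigma q=2$, interpolation gives \eqref{S1}. For \eqref{S2}, use \eqref{S1} on $P_{>1}\psi$. For $P_{\le1}\psi$, interpolate between $L^\infty_tL^2_x$ and $L^{8/3}_tL^8_x$ if $d=2$. If $d=3$, interpolate between $L^\infty_tL^6_x$ and $L^2_tL^6_x$, and use Bernstein's inequality on the first norm.
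\end{proof}

\begin{lem}[Persistence of regularity]\label{lem:pers}
Let $\psi$ be $U$ or $w$, and let $I=[t_0,t_1]$ lie in its lifespan. Then
\begin{equation}\label{L1}
\|\La^{-1}(|\psi|^2\psi)\|_{L^1(I;\cH)}\lesssim\|\psi\|_{S(I)}^2\|\psi\|_{V(I)} .
\end{equation}
If $\|\psi\|_{S(I)}\le A$, then $\|\psi\|_{V(I)}\le C(A)\sum_\pm\|\psi_\pm(t_0)\|_{\cH}$.
\end{lem}

\begin{proof}
We have $\|\La^{-1}F\|_\cH\lesssim\min(\|F\|_\cH,\|F\|_2)$. Apply the first bound and the fractional Leibniz rule to $|P_{\le1}\psi|^2P_{\le1}\psi$, and the second bound to the rest of $|\psi|^2\psi$. This gives
\[
\|\La^{-1}(|\psi|^2\psi)\|_\cH\lesssim\|\psi\|_6^2\big(\ep^\sigma\|P_{\le1}\psi\|_6+\||\nabla|^\sigma P_{\le1}\psi\|_6+\|P_{>1}\psi\|_6\big).
\]
By \eqref{q6}, the bracket has $L^q_t$ norm $O(\|\psi\|_{V(I)})$. This proves \eqref{L1}. For the last claim, divide $I$ into $C(A)$ intervals on which $\|\psi\|_S$ is small, and iterate.
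\end{proof}

\subsection{Some known results}
The first result is due to Killip, Stovall and Visan \cite{KSV} and rests on Dodson's theorem \cite{Do}. For the second, see \cite{GV,CKSTT}.

\begin{lem}[Scattering for Klein--Gordon]\label{lem:KSV}
Let $d=2$. A real solution of $L\psi=-\psi^3$ with $\|(\psi,\psi_t)(0)\|_{H^1\times L^2}\le B$ is global, and $\|\psi\|_{L^4(\R\times\R^2)}\le C(B)$.
\end{lem}

\begin{lem}[Scattering for NLS]\label{lem:NLS}
Let $d=3$. A solution of \eqref{NLS} with $\|v(t_0)\|_{H^1}\le B$ is global, and $\|v\|_{L^\infty_tH^1_x}+\|v\|_{S(\R)}\le C(B)$.
\end{lem}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

\subsection{A trace estimate in two dimensions}
In this subsection $d=2$. For $0<N\le1$ and $\nu>0$, let
\[
E(N,\nu)=\big\{(\tau,\xi):\ |\xi|\ge N,\ \ |\tau-1-\jp\xi|\le\nu N^2\big\}.
\]

\begin{lem}\label{lem:trace}
Let $G$ be the space-time Fourier transform of $e^{it\La}g_1\cdot e^{it\La}g_2$. Then
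\[
\|G\|_{L^2(E(N,\nu))}\lesssim\nu^{1/4}\|g_1\|_{H^{1/2}}\|g_2\|_{H^{1/2}} .
\]
\end{lem}

\begin{proof}
Put $F_j(\eta)=\jp\eta|\hat g_j(\eta)|$ and normalize $\int F_j^2\jp\eta^{-1}d\eta=1$.

\emph{Step 1: parametrization.} On the support of $G$ we have $\tau>0$ and $m:=\sqrt{\tau^2-|\xi|^2}\ge2$. Put
\[
\rho=\tfrac12\sqrt{m^2-4},\qquad \beta=\frac{2\tau\rho}{m|\xi|}.
\]
The set $\{\eta:\jp\eta+\jp{\xi-\eta}=\tau\}$ is the ellipse
\[
\eta_\theta=\frac{1+\beta\cos\theta}2\,\xi+\rho\sin\theta\,\frac{\xi^\perp}{|\xi|},\qquad\theta\in\R/2\pi\mathbb Z .
\]
We have $\xi-\eta_\theta=\eta_{\theta+\pi}$, and
\begin{equation}\label{meas}
\delta\big(\tau-\jp\eta-\jp{\xi-\eta}\big)\frac{d\eta}{\jp\eta\jp{\xi-\eta}}=\frac{d\theta}m .
\end{equation}
Indeed, at $(\tau,\xi)=(m,0)$ the set is the circle of radius $\rho$, and \eqref{meas} follows from polar coordinates. The general case follows by a Lorentz boost, which preserves $d\eta/\jp\eta$.

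For a set $\Gamma$ of angles let
\[
G_\Gamma(\tau,\xi)=\int_\Gamma F_1(\eta_\theta)F_2(\eta_{\theta+\pi})\frac{d\theta}m .
\]
Then $|G|\lesssim G_{[0,2\pi]}$. By Cauchy--Schwarz, \eqref{meas} and $m\ge2$,
\begin{equation}\label{arc}
\|G_\Gamma\|_{L^2(\R^3)}^2\le|\Gamma| .
\end{equation}
This proves the lemma unless $\nu$ is small, which we now assume. Put $\alpha=\nu^{1/2}$. By \eqref{arc}, the angles with $|\sin\theta|<\alpha$ contribute $O(\nu^{1/4})$. It remains to treat the set $\Gamma$ of angles in one fixed quadrant with $|\sin\theta|\ge\alpha$.

\emph{Step 2: transversality.} Let $(\tau,\xi)\in E:=E(N,\nu)$ and $\mu=\tau-1-\jp\xi$. Then
\[
m^2-2\tau=\mu(2\jp\xi+\mu)=O(\nu N^2\jp\xi),\qquad N^2\jp\xi^2\le2|\xi|^2 .
\]
It follows that
\begin{equation}\label{geom}
m^2\sim\tau\sim\jp\xi,\quad \rho^2\sim\frac{|\xi|^2}{\jp\xi},\quad
\Big|\frac{2\tau}{m^2}-1\Big|\lesssim\nu N^2,\quad
|\beta^2-1|=\frac{|m^4-4\tau^2|}{m^2|\xi|^2}\lesssim\nu .
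\end{equation}
For $\theta,\theta'\in\Gamma$,
\[
|\det(\eta_\theta,\eta_{\theta'+\pi})|=\frac{\rho|\xi|}2\,\big|(1+\beta\cos\theta)\sin\theta'+(1-\beta\cos\theta')\sin\theta\big| .
\]
If $\beta$ is replaced by $1$, the two summands have the same sign, and one of $1+\cos\theta$ and $1-\cos\theta'$ is at least $1$. The replacement costs $O(\nu)\ll\alpha$. So the determinant has modulus $\gtrsim\alpha\rho|\xi|$, and
\begin{equation}\label{transv}
\frac{m^2}{|\det(\eta_\theta,\eta_{\theta'+\pi})|}\lesssim\frac{\jp\xi^{3/2}}{\alpha|\xi|^2}\lesssim\frac1{\alpha N^2}.
\end{equation}

\emph{Step 3: inversion.} Let $(Y_0,Y)=2m^{-2}(\tau,\xi)\in\R\times\R^2$. This map is injective, and its differential is $2m^{-2}$ times a Lorentz reflection. Hence $d\tau\,d\xi=\frac18m^6\,dY_0\,dY$. Moreover,
\[
(\tau-\jp\eta)^2-\jp{\xi-\eta}^2=m^2\ell_\eta,\qquad \ell_\eta:=1-Y_0\jp\eta+Y\cdot\eta .
\]
Since $\tau-\jp\eta+\jp{\xi-\eta}\ge\tau-|\xi|>0$, the measure \eqref{meas} equals $2m^{-2}\delta(\ell_\eta)\,d\eta/\jp\eta$. By Cauchy--Schwarz,
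\begin{align*}
\int_EG_\Gamma^2\,d\tau d\xi
&\le\int_E\Big(\int_\Gamma F_1(\eta_\theta)^2\frac{d\theta}m\Big)\Big(\int_\Gamma F_2(\eta_{\theta'+\pi})^2\frac{d\theta'}m\Big)d\tau d\xi\\
&=\frac12\iint F_1(\eta)^2F_2(\zeta)^2\Big[\int_*m^2\,\delta(\ell_\eta)\delta(\ell_\zeta)\,dY\,dY_0\Big]\frac{d\eta\,d\zeta}{\jp\eta\jp\zeta}.
\end{align*}
The star stands for the constraints $(\tau,\xi)\in E$, $\eta=\eta_\theta$, $\zeta=\eta_{\theta'+\pi}$ with $\theta,\theta'\in\Gamma$. Both $\ell_\eta$ and $\ell_\zeta$ are affine in $Y$, so integration in $Y$ produces the factor $|\det(\eta,\zeta)|^{-1}$. By \eqref{geom}, $Y_0$ lies in an interval of length $O(\nu N^2)$. By \eqref{transv}, the square bracket is therefore $O(\nu/\alpha)=O(\nu^{1/2})$.
\end{proof}

\begin{lem}\label{lem:34}
Let $f_1,f_2$ have frequencies $N_1,N_2$, with $N_1\le2^{-8}\uN_2$. For every bounded interval $I$,
\begin{multline*}
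\Big|\int_I\!\int_{\R^2}e^{it\La}f_1\cdot e^{it\La}f_2\cdot\overline{e^{it\La}g_1\cdot e^{it\La}g_2}\,dx\,dt\Big|\\
\lesssim(N_1/\uN_2)^{3/4}\|f_1\|_2\|f_2\|_2\|g_1\|_{H^{1/2}}\|g_2\|_{H^{1/2}} .
\end{multline*}
\end{lem}

\begin{proof}
Normalize the four norms to $1$. Let $H$ be the space-time Fourier transform of $e^{it\La}f_1\cdot e^{it\La}f_2$, and let $G$ be as above. A point of the support of $H$ has the form $\xi=\xi_1+\xi_2$, $\tau=\jp{\xi_1}+\jp{\xi_2}$. Hence $|\xi|\ge N:=\uN_2/4$, and
\[
|\tau-1-\jp\xi|\le(\jp{\xi_1}-1)+|\jp{\xi_2}-\jp{\xi_1+\xi_2}|\lesssim N_1\uN_2 .
\]
So $H$ is supported in $E(N,\nu)$ with $\nu=CN_1/\uN_2$. By Lemma \ref{lem:bil}, $\|H\|_{L^2}\lesssim\nu^{1/2}$.

Only the part of $G$ in $|\xi|\ge N$ contributes. Let $G_1$ be its restriction to $E(N,2\nu)$. For $k\ge2$, let $G_k$ be its restriction to $E(N,2^k\nu)\setminus E(N,2^{k-1}\nu)$. By Plancherel's theorem, $G_1$ contributes $O(\|H\|_{L^2}\|G_1\|_{L^2})$. For $k\ge2$ and fixed $\xi$, the $\tau$-supports of $H$ and $G_k$ have lengths $O(\nu N^2)$ and $O(2^k\nu N^2)$. Their distance is at least $2^{k-2}\nu N^2$. Since $|\widehat{1_I}(\tau)|\le2/|\tau|$, the contribution of $G_k$ is at most
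\[
C\iiint\frac{|H(\tau,\xi)||G_k(\tau',\xi)|}{|\tau-\tau'|}\,d\tau\,d\tau'd\xi\lesssim2^{-k/2}\|H\|_{L^2}\|G_k\|_{L^2}.
\]
By Lemma \ref{lem:trace}, the total is $\lesssim\nu^{1/2}\sum_{k\ge1}2^{-k/2}(2^k\nu)^{1/4}\lesssim\nu^{3/4}$.
\end{proof}

\subsection{Quadrilinear estimates}
We return to $d=2,3$.

\begin{lem}\label{lem:quad}
Let $\phi_j=e^{i\iota_jt\La}f_j$ with $\iota_j=\pm1$, for $0\le j\le3$. Suppose that $\|f_0\|_{H^1}\le1$. Suppose that $f_1,f_2,f_3$ have $L^2$ norm at most $1$ and dyadic frequencies $N_1\le N_2\le N_3$. For a bounded interval $I$ put
\[
Q=\Big|\int_I\!\int\phi_0\phi_1\phi_2\phi_3\,dx\,dt\Big|,\qquad
\Theta=(N_1/N_3)^{1/12}(N_1N_2N_3)^\sigma .
\]
Then:
\begin{itemize}
\item[(a)] $Q\lesssim\uN_2^{-2}\,\Theta$ for all signs;
\item[(b)] $Q\lesssim\Theta$ if $\iota_0+\iota_1+\iota_2+\iota_3\ne0$;
\item[(c)] $Q\lesssim\uN_3^{-2}\,\Theta$ if $\iota_1=\iota_2$.
\end{itemize}
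\end{lem}

\begin{proof}
\emph{Step 1: non-resonant interactions.} Let $\Phi=\sum\iota_j\jp{\xi_j}$ on the set $\sum\xi_j=0$. Suppose that $|\Phi|\ge\lambda$ on the Fourier supports. Integrating in $t$ and using Young's inequality, we get
\begin{equation}\label{nonres}
Q\lesssim\lambda^{-1}\|\hat f_1\|_1\|\hat f_2\|_1\|f_3\|_2\|f_0\|_2\lesssim\lambda^{-1}(N_1N_2)^{d/2}\le\lambda^{-1}\Theta .
\end{equation}
The last step uses $\frac d2=\sigma+\frac\sigma2$ and $(N_1N_2)^{\sigma/2}\le(N_1/N_3)^{\sigma/2}N_3^\sigma$.

We claim that
\begin{equation}\label{unbal}
Q\lesssim\Theta\qquad\text{if }\textstyle\sum\iota_j\ne0\text{ and }N_1\le1 .
\end{equation}
If all four signs agree, then $|\Phi|\ge4$. Otherwise exactly one sign $\iota_k$ differs from the others. If $k=1$, then $|\Phi|\ge3-\sqrt5$. If $k\ne1$, let $l,n$ be the remaining two indices. Then $\jp{\xi_k}\le|\xi_1|+\jp{\xi_l}+\jp{\xi_n}$, so $|\Phi|\ge\jp{\xi_1}-|\xi_1|\ge\sqrt5-2$. In each case \eqref{nonres} gives \eqref{unbal}.

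\emph{Step 2: proof of (a) when $N_1>2^{-10}\uN_2$.} Interpolation between \eqref{q6} and Sobolev's inequality gives $\|\phi_j\|_S\lesssim N_j^\sigma\uN_j^{-2/p}$ for $j=1,2$. Since $\uN_1\sim\uN_2$,
\[
Q\le\|\phi_0\|_{L^q_tL^6_x}\|\phi_1\|_S\|\phi_2\|_S\|\phi_3\|_{L^\infty_tL^2_x}\lesssim(N_1N_2)^\sigma\uN_2^{\sigma-2}.
\]
This suffices, because $\uN_2^\sigma\lesssim N_1^\sigma=(N_1/N_3)^\sigma N_3^\sigma$.

\emph{Step 3: proof of (a) when $N_1\le2^{-10}\uN_2$.} Using $N_j\sim\uN_j\jp{N_j}$, $\uN_2\le\uN_3$ and $\sigma-\frac1{12}>\frac12$, we find
\begin{equation}\label{goal}
\Theta_1:=(N_1/\uN_2)^{\sigma+\frac1{12}}\,\uN_2^{d-2}\jp{N_2}^{1/2}\jp{N_3}^{1/2}\lesssim\uN_2^{-2}\,\Theta .
\end{equation}

$\bullet$ Let $d=3$. Lemma \ref{lem:bil} gives $\|\phi_1\phi_2\|_{L^2_{tx}}\lesssim N_1\uN_2^{-1/2}$. Bernstein's inequality and Lemma \ref{lem:str} give $\|\phi_1\phi_2\|_{L^{10/3}_{tx}}\lesssim N_1^{3/2}\jp{N_2}^{1/2}$. Taking the geometric mean, we get
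\[
Q\le\|\phi_1\phi_2\|_{L^{5/2}_{tx}}\|\phi_3\|_{L^{10/3}_{tx}}\|\phi_0\|_{L^{10/3}_{tx}}
\lesssim N_1^{5/4}\uN_2^{-1/4}\jp{N_2}^{1/4}\jp{N_3}^{1/2}\le\Theta_1 .
\]

$\bullet$ Let $d=2$, so that $\sigma+\frac1{12}=\frac34$. By conjugation we may assume $\iota_1=1$. By \eqref{unbal} we may assume that exactly one other sign $\iota_k$ is positive. If $k=2$ or $3$, Lemma \ref{lem:34} applied to the pair $(f_1,f_k)$ gives $Q\lesssim\Theta_1$.

If $k=0$, decompose $f_0$. For $P_{\le\uN_2/8}f_0$ we have $|\Phi|\ge\jp{\xi_2}-\jp{\xi_0}\gtrsim\uN_2^2$, and \eqref{nonres} applies. For $N_0\ge\uN_2/4$, apply Lemma \ref{lem:34} to the pair $(f_1,P_{N_0}f_0)$. These pieces contribute at most
\[
C\sum_{N_0\ge\uN_2/4}(N_1/\uN_0)^{3/4}\jp{N_0}^{-1}\jp{N_2}^{1/2}\jp{N_3}^{1/2}\lesssim\Theta_1 .
\]
Together with \eqref{goal}, this proves (a).

\emph{Step 4: proof of (b) and (c).} Part (b) is \eqref{unbal} if $N_1\le1$, and follows from (a) if $N_1>1$. For (c), parts (a) and (b) allow us to assume $N_3\ge32N_2$ and $\iota_0=\iota_3=-\iota_1$. Then $|\xi_1|,|\xi_2|\le N_3/16$ and $|\xi_0|,|\xi_3|\ge3N_3/8$. Hence $|\Phi|\gtrsim\uN_3^2$, and \eqref{nonres} applies.
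\end{proof}

\subsection{Splitting of the leftward wave}
Assume now the hypotheses of Proposition \ref{prop:key}. Until the end of this section, constants may depend on $A$ and $M$. Scaling gives
\begin{equation}\label{data2}
\|w_0\|_\cH\lesssim\kappa,\qquad\|w_1\|_2\lesssim\kappa^3,\qquad
w_\pm(0)=\tfrac12(1\pm\La^{-1})w_0\mp\tfrac i2\La^{-1}w_1 .
\end{equation}
By Lemmas \ref{lem:pers} and \ref{lem:S},
\begin{equation}\label{wV}
\|w\|_{V(I)}\lesssim\kappa,\qquad\|w_\pm\|_{S(I)}\lesssim1 .
\end{equation}
Let $y_0=\frac12(1-\La^{-1})w_0$. The symbol of $1-\La^{-1}$ is $O(\min(1,|\xi|^2))$, so $\|y_0\|_\cK\lesssim\kappa$. We define $y$ by the linear equation
\begin{equation}\label{eqy}
y=e^{-it\La}y_0-6\cD_-(\Pi y),\qquad \Pi y:=\sum_N|P_{\le N/16}w_+|^2\,P_Ny .
\end{equation}

\begin{lem}\label{lem:y}
Equation \eqref{eqy} has a solution on $I$ with $\|y\|_{V_-(I;\cK)}\lesssim\kappa$.
\end{lem}

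\begin{proof}
The $N$th term of $\Pi y$ has Fourier support in $N/4\le|\xi|\le4N$. With $k_N=(\ep+N)^\sigma\uN^{-2}$, it follows that
\[
\|\La^{-1}\Pi y(t)\|_\cK\lesssim\|w_+(t)\|_6^2\Big(\sum_Nk_N^2\jp N^{-2}\|P_Ny(t)\|_6^2\Big)^{1/2}.
\]
Since $q\ge2$, Minkowski's inequality, \eqref{q6} and \eqref{Mink} give
\[
\|\La^{-1}\Pi y\|_{L^1(J;\cK)}\lesssim\|w_+\|_{S(J)}^2\|y\|_{V_-(J;\cK)}
\]
on every interval $J\subset I$. By \eqref{wV}, $I$ is the union of a bounded number of intervals on which $\|w_+\|_S$ is small. We solve \eqref{eqy} by contraction on each of them in turn.
\end{proof}

Put $W=w_++y$ and $z=w-W=w_--y$. By \eqref{S1}, $\|W\|_{S(I)}\lesssim1$.

\begin{lem}\label{lem:W}
We have
\[
\|\cD_\pm(W^3)\|_{L^\infty(I;L^2)}+\|\cD_-(|W|^2W-2\Pi y)\|_{L^\infty(I;L^2)}\lesssim\kappa^3 .
\]
\end{lem}

\begin{proof}
By duality,
\[
2\|\cD_\pm F(t)\|_2=\sup_{\|f_0\|_{H^1}\le1}\Big|\int_0^t\!\int F\cdot e^{\mp is\La}f_0\,dx\,ds\Big| .
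\]
Expand each factor $W$ into the pieces $P_Nw_+$ and $P_Ny$. The expansions converge in $C(I;L^6)$. In each product, order the frequencies as $N_1\le N_2\le N_3$. The pieces of $w_+$ and $\bar y$ carry the sign $+$, and those of $\overline{w_+}$ and $y$ carry the sign $-$. Let
\[
c_N=N^\sigma\|P_Nw_+\|_{V_+(I;L^2)}+N^\sigma\uN^{-2}\|P_Ny\|_{V_-(I;L^2)} .
\]
By \eqref{Mink}, \eqref{wV} and Lemma \ref{lem:y}, $\|c\|_{\ell^2}\lesssim\kappa$. We claim that each product contributes
\begin{equation}\label{piece}
\lesssim(N_1/N_3)^{1/12}c_{N_1}c_{N_2}c_{N_3}.
\end{equation}
The sum of \eqref{piece} over $N_1\le N_2\le N_3$ is $\lesssim\|c\|_{\ell^3}^3\lesssim\kappa^3$, so the claim proves the lemma.

We use Lemma \ref{lem:quad} and the transfer principle. If the product contains a piece of $y$ or $\bar y$ of frequency $N\le8N_2$, then $\uN_2^{-2}\lesssim\uN^{-2}$, and (a) gives \eqref{piece}. Otherwise the two lowest factors come from $w_+$ or $\overline{w_+}$, and the following cases remain.

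For $W^3$, the product is of type $w_+^3$ or $w_+^2y$. The first is covered by (b), for either sign $\iota_0$. In the second, $y$ has frequency $N_3$ and $\iota_1=\iota_2$, so (c) applies.

For $|W|^2W$ we have $\iota_0=1$, and the product is of type $w_+^2\overline{w_+}$, $w_+^2\bar y$ or $w_+\overline{w_+}y$. In the first two, the signs add up to $2$ and $4$, so (b) applies. In the third, $y$ has frequency $N_3\ge16N_2$. These last products add up exactly to $2\Pi y$, which has been subtracted.
\end{proof}

\subsection{End of the proof}
By \eqref{Duh}, \eqref{data2} and \eqref{eqy},
\[
z=\tfrac i2e^{-it\La}\La^{-1}w_1-3\cD_-(|W|^2W-2\Pi y)-3\cD_-(|w|^2w-|W|^2W).
\]
Lemma \ref{lem:W} and \eqref{diff} give
\[
\|z(t)\|_2^{q'}\lesssim\kappa^{3q'}+\int_0^t\big(\|w\|_6^p+\|W\|_6^p\big)\|z\|_2^{q'}\,ds .
\]
By Gronwall's inequality, $\|z\|_{L^\infty(I;L^2)}\lesssim\kappa^3$. Hence $\cD_\pm(w^3-W^3)=O(\kappa^3)$ in $L^\infty(I;L^2)$, again by \eqref{diff}. Combined with Lemma \ref{lem:W}, this proves Proposition \ref{prop:key}. \qed

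\smallskip
Since $w_-=y+z$ and $\|y\|_2\le\|y\|_\cK$, we have also shown that
\begin{equation}\label{wminus}
\|w_-\|_{L^\infty(I;L^2)}\le C(A,M)\kappa .
\end{equation}

\section{Schr\"odinger-wave profile and the uniform-in-time limit}\label{sec:limit}

We assume \eqref{data} until Section \ref{sec:opt}. It suffices to consider $t\ge0$, because $(U(-t),\overline{w(-t)})$ is the pair with data $(u_0,-u_1,-\bar v_1)$.

\subsection{Nonlinear estimates for the remainder}

\begin{lem}\label{lem:R}
Suppose that $U,w$ exist on $I=[0,T]$ and $\|U\|_{S(I)}+\|w\|_{S(I)}\le A$. Then, with $C=C(A,M)$,
\[
\|R_\pm\|_{L^\infty(I;L^2)}\le C\kappa^3,\qquad\|R_\pm\|_{S(I)}\le C\kappa^{1/9}.
\]
If $d=2$, then also $\|w_-\|_{S(I)}\le C\kappa^{1/9}$.
\end{lem}

\begin{proof}
Apply \eqref{Duh} to \eqref{eqR}. The initial data contribute $O(\kappa^3)$ in $L^2$, by \eqref{data2}. So do $w^3$ and $\bar w^3$, by Proposition \ref{prop:key}. By \eqref{diff},
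\[
\sum_\pm\|R_\pm(t)\|_2^{q'}\le C\kappa^{3q'}+C\int_0^t\big(\|U\|_6^p+\|w\|_6^p\big)\|R\|_2^{q'}\,ds .
\]
Gronwall's inequality gives the first bound. By Lemma \ref{lem:pers}, both $w_\pm$ and $R_\pm=U_\pm-w_\pm-\overline{w_\mp}$ are $O(\kappa)$ in $V_\pm(I;\cH)$. Moreover, $\ep^{-\sigma}\kappa$ equals $1$ for $d=2$ and $\kappa^{-1}$ for $d=3$. The other bounds now follow from \eqref{S2} and \eqref{wminus}.
\end{proof}

\subsection{Uniform space-time bounds}
In this subsection implicit constants may depend on $M$.

\begin{lem}\label{lem:2d}
Let $d=2$. There is $A_1(M)$ such that, for $\ep\le\ep_0(M)$, we have $\|U_\pm\|_{S(I)}\le A_1$ on every interval $I=[0,T]$ in the lifespan of $U$.
\end{lem}

\begin{proof}
Let $\tilde U$ solve $L\tilde U=-\tilde U^3$ with the real data $P_{\le1}(U,U_t)(0)$. These are $O(1)$ in $H^1\times L^2$, so $\|\tilde U\|_{L^4_{tx}}\lesssim1$ by Lemma \ref{lem:KSV}. The difference $h=U-\tilde U$ satisfies $\|h_\pm(0)\|_{H^{1/2}}\lesssim\kappa$. On $J=[t_0,t_1]\subset I$, let $X=\sum_\pm\|h_\pm\|_{L^4_{tx}\cap L^\infty_tH^{1/2}_x}$. By \eqref{inh},
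\[
X\lesssim\sum_\pm\|h_\pm(t_0)\|_{H^{1/2}}+\|\tilde U\|_{L^4_{tx}(J)}^2X+X^3 .
\]
Divide $I$ into $O(1)$ intervals on which $\|\tilde U\|_{L^4_{tx}}$ is small. For small $\ep$, a continuity argument on each of them gives $X\lesssim\kappa$. Hence $\|U\|_{L^4_{tx}(I)}\lesssim1$.

Next, \eqref{inh} and the fractional Leibniz rule give, on $J$,
\[
\|\La^{1/6}U_\pm\|_{L^4_{tx}}+\|U_\pm\|_{L^\infty_tH^{2/3}_x}+\|U_\pm\|_S
\lesssim\|U_\pm(t_0)\|_{H^{2/3}}+\|U\|_{L^4_{tx}}^2\|\La^{1/6}U\|_{L^4_{tx}} .
\]
All these norms are finite by Sobolev's inequality, and $\|U_\pm(0)\|_{H^{2/3}}\lesssim1$. A second subdivision of $I$ finishes the proof.
\end{proof}

\begin{lem}\label{lem:3d}
Let $d=3$. Then $w$ is global. There is $A_1(M)$ such that $\|w\|_{S([0,\infty))}\le A_1$ for $\ep\le\ep_0(M)$.
\end{lem}

\begin{proof}
Here $\kappa=\ep^{1/2}$ and $\|f\|_\cH\sim\ep\|f\|_2+\|\nabla f\|_2$.

\emph{Step 1: conservation laws.} The energy
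\[
\mathcal E=\|w_t\|_2^2+\|w\|_2^2+\|\nabla w\|_2^2+\tfrac32\|w\|_4^4
\]
and the charge $\im\int\bar ww_t$ are conserved. In particular $w$ is global. Evaluating at $t=0$ gives $\mathcal E\lesssim\ep^{-1}$ and
\[
\mathcal E-2\im\int\bar ww_t\,dx=\|w_t-iw\|_2^2+\|\nabla w\|_2^2+\tfrac32\|w\|_4^4\lesssim\ep .
\]
Since $w_\pm=\frac12(1\pm\La^{-1})w\mp\frac i2\La^{-1}(w_t-iw)$, we obtain
\begin{equation}\label{cons}
\sup_t\big(\|w_+(t)\|_\cH+\|w_-(t)\|_\cH+\|w_-(t)\|_2\big)\lesssim\kappa .
\end{equation}

\emph{Step 2: long intervals.} We show that there is $A_0=A_0(M)$ such that, for every $\ell\ge1$,
\begin{equation}\label{window}
\|w\|_{S(J)}\le A_0\qquad\text{if }|J|\le\ell\ep^{-2}\text{ and }\ep\le\ep_1(M,\ell).
\end{equation}
Let $t_0$ be the left endpoint of $J$. By \eqref{cons}, $\|w\|_{S(J)}\lesssim|J|^{1/4}\kappa\le\ell^{1/4}$. So $\|w\|_{V(J)}\le C(M,\ell)\kappa$ by Lemma \ref{lem:pers}. Let $g$ solve
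\[
\partial_tg=i(1-\tfrac12\Delta)g+\tfrac{3i}2|g|^2g,\qquad g(t_0)=w(t_0).
\]
Then $g=e^{it}\Se v$, where $v$ solves \eqref{NLS} and $\|v(\ep^2t_0)\|_{H^1}\lesssim1$. By Lemma \ref{lem:NLS}, $\|g\|_{S(\R)}\lesssim1$ and $\|g\|_{L^\infty_t\cH}\lesssim\kappa$. The function $h=P_{\le\kappa}(w_+-g)$ satisfies
\[
(\partial_t-i\La)h=iP_{\le\kappa}\Big[(\La-1+\tfrac12\Delta)g+\tfrac32(\La^{-1}-1)(|g|^2g)+\tfrac32\La^{-1}(|w|^2w-|g|^2g)\Big].
\]
The symbols of $\La-1+\frac12\Delta$ and $\La^{-1}-1$ are $O(|\xi|^4)$ and $O(|\xi|^2)$. Thus the first two terms are $O(\kappa^4)=O(\ep^2)$ in $L^\infty_tL^2_x$, and hence $O(\ell)$ in $L^1(J;L^2)$. By \eqref{cons}, $\|h(t_0)\|_2\lesssim\kappa$ and
\[
\|w-g-h\|_2=\|w_-+P_{>\kappa}(w_+-g)\|_2\lesssim1 .
\]
So \eqref{diff}, started at $t_0$, and Gronwall's inequality give $\|w-g\|_{L^\infty(J;L^2)}\le C(M,\ell)$.

Let $N=\ep^{2/3}$ and write $w=P_{\le N}g+P_{\le N}(w-g)+P_{>N}w$. Bernstein's inequality and \eqref{S1} give
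\begin{align*}
\|w\|_{S(J)}&\le C\|g\|_{S(\R)}+C|J|^{1/4}N\|w-g\|_{L^\infty(J;L^2)}+CN^{-1/2}\|w\|_{V(J)}\\
&\le C(M)+C(M,\ell)\ep^{1/6}.
\end{align*}
This proves \eqref{window}.

\emph{Step 3: the half-line.} Let $w^{\rm lin}$ be the free solution with the same data as $w$, and let $F=-3|w|^2w$. For $0\le t_*\le t$ write
\[
w(t)=w^{\rm lin}(t)+\Big(\int_0^{t_*}+\int_{t_*}^t\Big)\frac{\sin((t-s)\La)}\La F(s)\,ds
=:w^{\rm lin}(t)+w^{\rm far}(t)+w^{\rm near}(t).
\]
Put $X(t)=\|w\|_{S([t_*,t])}$. By \eqref{cons}, Lemma \ref{lem:pers} and \eqref{S1}, there is $C_1(M)\ge1$ such that
\begin{equation}\label{near}
\|w^{\rm near}\|_{S([t_*,t])}\le C_1X(t)^2\qquad\text{whenever }X(t)\le1 .
\end{equation}
Fix $\gamma=1/(20C_1)$. By \eqref{S1}, $\|w^{\rm lin}\|_{S([0,\infty))}\lesssim1$. So every interval $[0,T]$ is the union of at most $n_0(M)$ intervals $J$ with $\|w^{\rm lin}\|_{S(J)}\le\gamma$. Set $A_1=n_0(A_0+1)$. By continuity, it suffices to show that $\|w\|_{S([0,T])}\le2A_1$ implies $\|w\|_{S([0,T])}\le A_1$.

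Assume the first bound. Let $t_*\le T$ and $t^*=t_*+\ell\ep^{-2}$. By Lemma \ref{lem:pers} and \eqref{S1}, $\|P_{>1}w^{\rm far}\|_S\lesssim\kappa$. The dispersive estimate and $\|w\|_2\lesssim\ep^{-1/2}$ give
\[
\|P_{\le1}w^{\rm far}(t)\|_6\lesssim\ep^{-1/2}\int_0^{t_*}\frac{\|w(s)\|_6^2}{t-s}\,ds .
\]
The function $1/t$ has norm $O(\ell^{-1/4}\ep^{1/2})$ in $L^{4/3}([\ell\ep^{-2},\infty))$. By Young's inequality,
\begin{equation}\label{far}
\|w^{\rm far}\|_{S([t^*,\infty))}\le C(M)(\ell^{-1/4}+\kappa)\le\gamma,
\end{equation}
once $\ell=\ell(M)$ is fixed large and $\ep$ is small. Fix an integer $n\ge(A_0/\gamma)^4$, and require also $\ep\le\ep_1(M,n\ell)$.

Consider one of the intervals $J$. If $|J|\le n\ell\ep^{-2}$, then $\|w\|_{S(J)}\le A_0$ by \eqref{window}. Otherwise this bound holds on the initial part of $J$ of length $n\ell\ep^{-2}$. That part therefore contains an interval $[t_*,t^*]$ of length $\ell\ep^{-2}$ with $X(t^*)\le\gamma$. For $t\in J$ with $t\ge t^*$, \eqref{near} and \eqref{far} give
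\[
X(t)\le3\gamma+C_1X(t)^2\qquad\text{as long as }X(t)\le1 .
\]
By continuity, $X(t)\le6\gamma<1$ for all such $t$. So $\|w\|_{S(J)}\le A_0+1$ in both cases. Summing over $J$ gives $\|w\|_{S([0,T])}\le A_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $A_1$ be given by Lemma \ref{lem:2d} or Lemma \ref{lem:3d}. Let $I=[0,T]$ lie in the common lifespan of $U$ and $w$, and suppose that
\[
\|U\|_{S(I)}+\|w\|_{S(I)}\le3A_1+2 .
\]
If $d=2$, write $U=U_++U_-$ and $w=U_+-R_++w_--\overline{w_-}$. If $d=3$, write $U=w+\bar w+R$. In either case Lemma \ref{lem:R} gives
\[
\|U\|_{S(I)}+\|w\|_{S(I)}\le3A_1+C(M)\kappa^{1/9}\le3A_1+1
\]
for $\ep\le\ep_0(M)$. By continuity this holds for every such $I$. Lemma \ref{lem:pers} then bounds $U_\pm$ and $w_\pm$ in $H^\sigma$ uniformly in $T$, so both solutions are global. Finally, Lemma \ref{lem:R} gives
\[
\|r^\ep(\ep^2t)\|_2=\ep^{\frac d2-1}\|R(t)\|_2\le C(M)\ep^{\frac d2-1}\kappa^3=C(M)\ep^2
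\]
for all $t\ge0$. This is \eqref{main}. \qed

\subsection{Optimality}\label{sec:opt}
We prove Theorem \ref{thm:opt}. For smooth data, the term $\frac18\ep^2e^{3it/\ep^2}v^3$ is familiar from higher order WKB expansions; see for instance \cite{LH}. We show that it survives as a weak limit for rough data. Let $I=[0,2\pi]$.

\emph{Step 1: the limit on one period.} By Sobolev's inequality and Lemma \ref{lem:str}, the free solutions with the data in \eqref{eqU} and \eqref{eqw} are $O(\gamma_\ep)$ in $L^4(I\times\R^d)$, where
\[
\gamma_\ep=\|P_{\le1}w_0\|_{\dot H^{d/4}}+\|P_{>1}w_0\|_{H^{1/2}}+\|w_1\|_2 .
\]
If $d=2$, then $\gamma_\ep=O(\ep^{1/2})$. If $d=3$, then by dominated convergence
\[
\gamma_\ep\lesssim\big\|\min(1,\ep|\xi|)^{1/4}|\xi|^{1/2}\hat v_0\big\|_2+\ep^{3/2}\|v_1\|_2\to0 .
\]
By \eqref{inh}, a contraction in $L^4_{tx}$ produces $U$ and $w$ on $I$ for small $\ep$. The same estimate on short intervals gives uniqueness. The Duhamel terms are $O(\gamma_\ep^3)=o(\ep^{1-d/3})$ in $C(I;H^{1/2})\subset C(I;L^3)$.

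Put $\tilde u(t,x)=u^\ep(\ep^2t,x)$ and $\tilde w(t,x)=e^{it}v^\ep(\ep^2t,x)$. The spatial scaling in $\Se$ multiplies $L^3$ norms by $\ep^{1-d/3}$. So the Duhamel terms of $\tilde u$ and $\tilde w$ tend to $0$ in $C(I;L^3)$. With $K_\ep(t)=\jp{\ep\nabla}^{-1}\sin(t\jp{\ep\nabla})$, the free part of $\tilde w$ is
\[
\cos(t\jp{\ep\nabla})v_0+K_\ep(t)(iv_0+\ep^2v_1).
\]
It tends to $e^{it}v_0$ in $C(I;H^{1/2})$, by dominated convergence and the bound $\|K_\ep(t)v_1\|_{H^{1/2}}\le\ep^{-1/2}\|v_1\|_2$. The same reasoning applies to $\tilde u$. Hence
\begin{equation}\label{conv}
\tilde w\to e^{it}v_0,\qquad\tilde u\to2\re(e^{it}v_0)\qquad\text{in }C(I;L^3).
\end{equation}

\emph{Step 2: the third harmonic.} By Duhamel's formula,
\[
\ep^{-2}r^\ep(\ep^2t)=-2K_\ep(t)\re v_1-\int_0^tK_\ep(t-s)\big(\tilde u^3-6|\tilde w|^2\re\tilde w\big)(s)\,ds .
\]
By \eqref{conv}, the last bracket tends to $e^{3is}v_0^3+e^{-3is}\bar v_0^3$ in $C(I;L^1)$. Let $\varphi$ be a Schwartz function with $\|\varphi\|_2=1$. Then $K_\ep(t)\varphi\to(\sin t)\varphi$ in $L^2\cap L^\infty$, uniformly on $I$. Therefore $\ep^{-2}\int r^\ep(\ep^2t)\varphi\,dx$ converges uniformly on $I$ to a solution $a(t)$ of
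\[
a''+a=-e^{3it}\int v_0^3\varphi\,dx-e^{-3it}\int\bar v_0^3\varphi\,dx .
\]
Every such solution is a linear combination of $e^{\pm it}$ and $e^{\pm3it}$, and the coefficient of $e^{3it}$ is $\frac18\int v_0^3\varphi\,dx$. Thus
\[
\frac18\Big|\int v_0^3\varphi\,dx\Big|\le\sup_I|a|\le\liminf_{\ep\to0}\ \ep^{-2}\sup_{0\le t\le2\pi\ep^2}\|r^\ep(t)\|_2 .
\]
Taking the supremum over $\varphi$ proves \eqref{lower}.

Finally, let $u_1=0$ and $u_0=|x|^{-d/6}\chi(x)$, where $\chi\in C_c^\infty$ is real and equals $1$ near the origin. Then $|\hat u_0(\xi)|\lesssim\jp\xi^{-5d/6}$, so $u_0\in H^s$ for all $s<d/3$. But $u_0\notin L^6$, and the right side of \eqref{lower} is infinite. This completes the proof of Theorem \ref{thm:opt}. \qed

\end{document}
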